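\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{Spt}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of dissipation regularity]{A Short Proof of Dissipation Regularity for the Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Rosa, Drivas, Inversi and Isett proved that spatial Besov regularity of a weak Euler solution places its Duchon--Robert distribution in an optimal negative Besov space, and limits how much the dissipation can concentrate when it is a measure. We give a short proof of their theorem in the full range of exponents. The classical subgrid energy balance and Taylor's formula yield one inequality, and each conclusion follows by choosing test functions in it. The argument also bounds the Constantin--E--Titi flux in the same space, uniformly in the mollification scale.
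\end{abstract}

\maketitle

\section{Introduction}

Let $u\in L^3_{x,t}$ be a weak solution of the incompressible Euler system
\begin{equation}\label{E}\tag{E}
\left\{\begin{array}{l}
\partial_t u+\div(u\otimes u)+\nabla q=0\\
\div u=0
\end{array}\right.\qquad\text{in }\T^d\times(0,T),
\end{equation}
where $q=(-\Delta)^{-1}\div\div(u\otimes u)\in L^{3/2}_{x,t}$ has zero spatial mean. The failure of local energy conservation is measured by the Duchon--Robert distribution $D$ of \cite{DR00}, defined by
\begin{equation}\label{balance}
\partial_t\frac{\abs{u}^2}{2}+\div(Pu)=-D\quad\text{in }\mathcal D'_{x,t},\qquad P:=\frac{\abs{u}^2}{2}+q.
\end{equation}
The purpose of this note is to give a simpler proof of the following result of De Rosa, Drivas, Inversi and Isett \cite[Theorem 1.1]{DDII}.

\begin{theorem}[Dissipation regularity]\label{T:main}
Let $p\in[3,\infty]$, $\sigma\in(0,1)$, and let $u\in L^p_tB^\sigma_{p,\infty}$ solve \eqref{E} weakly. Then $D$ belongs to $B^{\frac{2\sigma}{1-\sigma}-1}_{\frac p3,\infty}$ locally in space-time. When $D$ is a real-valued Radon measure, the following also hold.
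\begin{itemize}
\item[(i)] $\abs D\ll\mathcal H^\gamma$ for every $\gamma\geq0$ satisfying
\begin{equation}\label{gamma}
\frac{2\sigma}{1-\sigma}>1-\frac{p-3}{p}(d+1-\gamma).
\end{equation}
\item[(ii)] If $D\geq0$, then for every compact set $K$ there is $r_0>0$ such that
\[
D(B_r(x,t))\lesssim r^{\frac{2\sigma}{1-\sigma}-1+\frac{p-3}{p}(d+1)}\qquad\text{for }(x,t)\in K\text{ and }r<r_0.
\]
\end{itemize}
\end{theorem}

By (i), dissipation on a set of less than full dimension forces intermittency, even if that set is dense (see Corollary \ref{C:intermittency}). Earlier quantitative results concerned Minkowski-type dimensions of the support of $D$ \cite{DI24}, or used only the integrability of $u$ \cite{DDI24}. A survey of the subject is given in \cite{Dr26}.

The proof in \cite{DDII} rests on a new exact formula for $D$, a balance law for $\abs{u-u_\ell}^2$, where the subscript $\ell$ denotes mollification in space. Our observation is that no such formula is needed. It is enough to have one for the mollified distribution $D_\ell$, and this is the classical budget of the subgrid kinetic energy (see Germano \cite{Ge92}, or \cite{EA09}). Write $\tau_\ell(f,g):=(fg)_\ell-f_\ell g_\ell$.

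\begin{proposition}[Subgrid energy balance]\label{P:subgrid}
For a weak solution $u\in L^3_{x,t}$ of \eqref{E}, set
\[
R^\ell_{ij}:=\tau_\ell(u_i,u_j),\qquad e^\ell:=\tfrac12\tr R^\ell,\qquad F^\ell:=\tau_\ell(P,u)+e^\ell u_\ell-R^\ell u_\ell.
\]
Then
\begin{equation}\label{subgrid}
-D_\ell=\partial_te^\ell+\div F^\ell+R^\ell:\nabla u_\ell\qquad\text{in }\mathcal D'_{x,t}.
\end{equation}
\end{proposition}

To test $D$ at a scale $r$ we mollify at the much smaller scale $\ell=r^{1/(1-\sigma)}$. For an even kernel, replacing $D$ by $D_\ell$ then costs $\ell^2r^{-3}$, by Taylor's formula for the test function. This crude bound uses no regularity of $u$, yet it equals $\ell^{3\sigma-1}$, the usual bound for the flux $R^\ell:\nabla u_\ell$. So the replacement loses nothing. To state the resulting inequality we abbreviate, here and below,
\[
n:=d+1,\qquad m:=\frac p3,\qquad \frac1{m'}:=1-\frac1m=\frac{p-3}{p},\qquad\alpha:=\frac{2\sigma}{1-\sigma}-1=\frac{3\sigma-1}{1-\sigma}.
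\]

\begin{proposition}[Estimate at one scale]\label{P:scale}
Let $u$ be as in Theorem \ref{T:main}. For all $r\in(0,1]$ and all smooth $\varphi$ supported in a fixed compact subset of space-time,
\begin{equation}\label{key}
\abs{\langle D,\varphi\rangle}\lesssim r^\alpha\sum_{j=0}^3r^j\norm{\nabla^j_{x,t}\varphi}_{L^{m'}}.
\end{equation}
\end{proposition}

The three assertions of Theorem \ref{T:main} follow from \eqref{key} independently of one another. We take $\varphi$ to be a Littlewood--Paley piece for the Besov bound, a bump function for (ii), and the members of a partition of unity for (i).

The closest precedent for this approach is the work of De Rosa and Isett \cite{DI24}. They localized the commutator argument of Constantin, E and Titi \cite{CET94} to study the support of $D$, and our estimate of $D_\ell$ is a variant of their method. The relation $r=\ell^{1-\sigma}$ is the one used in \cite{DDII}, and it goes back to Isett's proof of the time regularity of the kinetic energy \cite{Is23}. The partition of unity is a version of the one of Harvey and Polking \cite[Lemma 3.1]{HP70}. What we add is the passage from $D_\ell$ to the sharp bound \eqref{key}, and the deduction of the whole theorem from that bound.

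Section \ref{s:tools} fixes notation and collects the standard facts we need. Section \ref{s:proofs} proves the statements above. Two consequences are drawn in Section \ref{s:corollaries}, and Section \ref{s:discussion} compares the argument with the original one.

\section{Tools}\label{s:tools}

As all statements are local, we regard $u$, $q$ and $D$ as spatially periodic objects on $\Omega:=\R^d\times(0,T)\subset\R^n$. Lebesgue norms are space-time norms, taken over one period for periodic functions and over $\R^n$ otherwise. The operators $\nabla$ and $\div$ act in space only. Implicit constants may depend on $u$, on the exponents, on fixed kernels and cutoffs, and on a compact subset of $\Omega$ containing the supports of the test functions. They never depend on the scales.

\subsection{Besov spaces}
Fix a radial $\omega\in C_c^\infty(B_2)$ equal to $1$ on $B_1\subset\R^n$. Let $\hat\phi_0=\omega$ and $\hat\phi_k(\xi)=\omega(2^{-k}\xi)-\omega(2^{1-k}\xi)$ for $k\geq1$. The $\phi_k$ are even Schwartz functions and, by scaling,
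\begin{equation}\label{LP}
\norm{\nabla_{x,t}^j\phi_k}_{L^1}\lesssim2^{jk},\qquad k\geq0,\quad 0\leq j\leq 3.
\end{equation}
A distribution $f$ on $\Omega$ is locally in $B^\alpha_{m,\infty}$ if $\sup_{k\geq0}2^{k\alpha}\norm{(\chi f)*\phi_k}_{L^m}<\infty$ for each $\chi\in C^\infty_c(\Omega)$.

Positive regularity enters only through the spatial increments $\delta_hf(x,t):=f(x+h,t)-f(x,t)$. Let $X^a$ be the class of periodic $f\in L^a$ with $\norm{\delta_hf}_{L^a}\lesssim\abs h^\sigma$ for all $h\in\R^d$. The usual description of $B^\sigma_{p,\infty}$ by differences gives $L^p_tB^\sigma_{p,\infty}\subset X^p$ and $B^\sigma_{\infty,\infty}=C^\sigma$.

We shall use the classical Calder\'on--Zygmund and Schauder estimates: the operators $(-\Delta)^{-1}\partial_i\partial_j$ are bounded on $L^a(\T^d)$ for $1<a<\infty$, and on $C^\sigma(\T^d)$ for $0<\sigma<1$ (see \cite{CZ54}).

\begin{lemma}\label{L:P}
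If $u$ is as in Theorem \ref{T:main}, then $P\in X^{p/2}$.
\end{lemma}

\begin{proof}
Since $\norm{\delta_h(u\otimes u)}_{L^{p/2}}\leq2\norm u_{L^p}\norm{\delta_hu}_{L^p}$, we have $u\otimes u\in X^{p/2}$. For $p<\infty$, the operator $u\otimes u\mapsto q$ is bounded on $L^{p/2}$ and commutes with $\delta_h$, so $q\in X^{p/2}$. For $p=\infty$, use its boundedness on $C^\sigma$ at almost every time.
\end{proof}

\subsection{Mollification estimates}
Fix an \emph{even} function $0\leq\rho\in C^\infty_c(\R^d)$ with integral one and support in the unit ball. We write $f_\ell$ for the convolution in space of $f$ with $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$.

\begin{lemma}\label{L:moll}
Let $f\in X^a$ and $g\in X^b$ with $\frac1c=\frac1a+\frac1b\leq1$, and let $\varphi\in C_c^\infty(\Omega)$. For $0<\ell\leq1$,
\[
\norm{\tau_\ell(f,g)}_{L^c}\lesssim\ell^{2\sigma},\qquad\norm{\nabla f_\ell}_{L^a}\lesssim\ell^{\sigma-1},\qquad\norm{\varphi-\varphi_\ell}_{L^{m'}}\lesssim\ell^2\norm{\nabla^2\varphi}_{L^{m'}}.
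\]
\end{lemma}

\begin{proof}
Apply the inequalities of Minkowski and H\"older to the following formulas, in which time is suppressed:
\begin{align*}
\tau_\ell(f,g)(x)&=\frac12\iint\rho_\ell(h)\rho_\ell(h')\big(f(x-h)-f(x-h')\big)\big(g(x-h)-g(x-h')\big)\,dh\,dh',\\
\nabla f_\ell(x)&=\int\nabla\rho_\ell(h)\big(f(x-h)-f(x)\big)\,dh,\\
\varphi_\ell(x)-\varphi(x)&=\int\rho_\ell(h)\int_0^1(1-s)\,h\otimes h:\nabla^2\varphi(x-sh)\,ds\,dh.
\end{align*}
The last one is Taylor's formula, whose linear term drops out because $\rho$ is even.
\end{proof}

\subsection{Cutoff functions}
For a finite set $E\subset\R^n$ let $[E]_r:=\bigcup_{z\in E}B_r(z)$. Let $\chi_{E,r}$ be the convolution of the indicator function of $[E]_{2r}$ with a standard non-negative mollifier on $\R^n$ supported in $B_r$. It takes values in $[0,1]$, equals $1$ on $[E]_r$ and is supported in $[E]_{3r}$. Putting the derivatives on the mollifier gives
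\begin{equation}\label{cutoff}
\abs{\partial^\beta\chi_{E,r}}\leq(C/r)^{\abs\beta}\qquad\text{for }\abs\beta\leq3,
\end{equation}
with $C$ independent of $E$ and $r$.

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Proposition \ref{P:subgrid}]
Mollifying \eqref{E} gives
\[
\partial_tu_\ell+\div(u_\ell\otimes u_\ell+R^\ell)+\nabla q_\ell=0,\qquad\div u_\ell=0.
\]
In particular $u_\ell$ is absolutely continuous in time with values in $C^1_x$, so we may multiply by $u_\ell$. As $\frac12\abs{u_\ell}^2+q_\ell=P_\ell-e^\ell$, the result is
\[
\partial_t\frac{\abs{u_\ell}^2}2+\div\big((P_\ell-e^\ell)u_\ell+R^\ell u_\ell\big)=R^\ell:\nabla u_\ell.
\]
Mollifying \eqref{balance} gives
\[
\partial_t\frac{(\abs u^2)_\ell}2+\div(Pu)_\ell=-D_\ell.
\]
The difference of the last two equations is \eqref{subgrid}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:scale}]
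Let $\ell\in(0,1]$. Since $u\in X^p$ and $P\in X^{p/2}$, Lemma \ref{L:moll} gives
\[
\norm{R^\ell}_{L^{p/2}}+\norm{\tau_\ell(P,u)}_{L^{p/3}}\lesssim\ell^{2\sigma},\qquad\norm{\nabla u_\ell}_{L^p}\lesssim\ell^{\sigma-1}.
\]
By H\"older's inequality and $\norm{u_\ell}_{L^p}\leq\norm u_{L^p}$, it follows that
\begin{equation}\label{sizes}
\norm{e^\ell}_{L^m}+\norm{F^\ell}_{L^m}\lesssim\ell^{2\sigma},\qquad\norm{R^\ell:\nabla u_\ell}_{L^m}\lesssim\ell^{3\sigma-1}.
\end{equation}
Now split $\langle D,\varphi\rangle=\langle D_\ell,\varphi\rangle+\langle D,\varphi-\varphi_\ell\rangle$. By \eqref{subgrid} and \eqref{sizes},
\[
\abs{\langle D_\ell,\varphi\rangle}\lesssim\ell^{3\sigma-1}\norm\varphi_{L^{m'}}+\ell^{2\sigma}\norm{\nabla_{x,t}\varphi}_{L^{m'}}.
\]
For the second term we use only the definition \eqref{balance}, in which $\abs u^2$ and $Pu$ belong to $L^m$. The last estimate of Lemma \ref{L:moll}, applied to $\nabla_{x,t}\varphi$, yields
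\[
\abs{\langle D,\varphi-\varphi_\ell\rangle}\lesssim\norm{\nabla_{x,t}(\varphi-\varphi_\ell)}_{L^{m'}}\lesssim\ell^2\norm{\nabla^3_{x,t}\varphi}_{L^{m'}}.
\]
Choose $\ell=r^{1/(1-\sigma)}$. Then
\[
\ell^{3\sigma-1}=r^\alpha,\qquad\ell^{2\sigma}=r^{\alpha+1},\qquad\ell^2=r^{\alpha+3},
\]
and \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Each assertion takes one step.

\underline{\textsc{Step 1}}: Besov regularity.

Fix $\chi\in C_c^\infty(\Omega)$. Given $k\geq0$ and $g\in C^\infty_c(\R^n)$, put $\varphi:=\chi\,(\phi_k*g)$. The Leibniz rule, Young's inequality and \eqref{LP} give $\norm{\nabla^j_{x,t}\varphi}_{L^{m'}}\lesssim2^{jk}\norm g_{L^{m'}}$ for $j\leq3$. Hence \eqref{key}, with $r=2^{-k}$, shows that
\[
\abs{\int\big((\chi D)*\phi_k\big)\,g}=\abs{\langle D,\varphi\rangle}\lesssim2^{-k\alpha}\norm g_{L^{m'}}.
\]
Taking the supremum over $g$ we obtain $\norm{(\chi D)*\phi_k}_{L^m}\lesssim2^{-k\alpha}$, as required.

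\underline{\textsc{Step 2}}: Proof of (ii).

Choose $r_0\in(0,1)$ with $3r_0<\dist(K,\partial\Omega)$. For $z\in K$ and $r<r_0$, the function $\chi_{\{z\},r}$ is supported in a ball of volume $\lesssim r^n$. By $D\geq0$, \eqref{key} and \eqref{cutoff},
\[
D(B_r(z))\leq\langle D,\chi_{\{z\},r}\rangle\lesssim r^{\alpha+\frac n{m'}}.
\]

\underline{\textsc{Step 3}}: Proof of (i).

Condition \eqref{gamma} says that $\theta:=\alpha+\frac{n-\gamma}{m'}>0$. It suffices to show that $D(K)=0$ for every compact $K\subset\Omega$ with $\mathcal H^\gamma(K)=0$. Indeed, let $A$ be an $\mathcal H^\gamma$-null Borel set and let $\Omega=S_+\cup S_-$ be a Hahn decomposition for $D$. Every compact subset $K$ of $A\cap S_+$ or of $A\cap S_-$ then has $\abs D(K)=\abs{D(K)}=0$, and inner regularity gives $\abs D(A)=0$.

Fix such a compact null set $K$ and a large integer $N$. Cover $K$ by finitely many open balls that meet $K$, with radii $r_i<2^{-N-1}$ and $\sum_i(4r_i)^\gamma\leq1$. Enclose each one in a ball centered in $K$ whose radius is a power of two in $[2r_i,4r_i)$. Let $E_k\subset K$ be the set of centers of the new balls of radius $2^{-k}$. Only finitely many $E_k$ are non-empty, and
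\[
K\subset\bigcup_{k\geq N}[E_k]_{2^{-k}},\qquad\#E_k\leq2^{k\gamma}.
\]
Define
\[
\chi_k:=\chi_{E_k,2^{-k}},\qquad\psi_k:=\chi_k\prod_{N\leq i<k}(1-\chi_i),\qquad\Psi_N:=\sum_{k\geq N}\psi_k=1-\prod_{k\geq N}(1-\chi_k).
\]
The function $\Psi_N$ takes values in $[0,1]$, equals $1$ on $K$, and vanishes at distance more than $3\cdot2^{-N}$ from $K$. By dominated convergence, $\langle D,\Psi_N\rangle\to D(K)$ as $N\to\infty$.

When $\psi_k$ is differentiated, each derivative falls on a factor with index $i\leq k$. So the Leibniz rule and \eqref{cutoff} give
\[
\abs{\partial^\beta\psi_k}\leq\Big(\sum_{i=N}^{k}C2^i\Big)^{\abs\beta}\lesssim2^{k\abs\beta}\qquad\text{for }\abs\beta\leq3.
\]
The support of $\psi_k$ has volume $\lesssim2^{-kn}\#E_k$. Therefore \eqref{key}, with $r=2^{-k}$, yields
\begin{equation}\label{piece}
\abs{\langle D,\psi_k\rangle}\lesssim2^{-k\alpha}\big(2^{-kn}\#E_k\big)^{\frac1{m'}}\leq2^{-k\theta}.
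\end{equation}
Summing over $k\geq N$ we get $\abs{\langle D,\Psi_N\rangle}\lesssim2^{-N\theta}$, with a constant independent of $N$. Hence $D(K)=0$.
\end{proof}

\begin{remark}
For $p=\infty$, Step 3 also covers equality in \eqref{gamma}, that is $\gamma=d+\frac{2\sigma}{1-\sigma}$. In this case the first bound in \eqref{piece} gives $\abs{\langle D,\Psi_N\rangle}\lesssim\sum_k2^{-k\gamma}\#E_k\leq\sum_i(4r_i)^\gamma$, and the cover can be chosen to make the last sum smaller than $1/N$.
\end{remark}

\section{Corollaries}\label{s:corollaries}

We first record the intermittency statement \cite[Corollary 1.2]{DDII}, deduced from (i) as in that paper.

\begin{corollary}[Intermittency]\label{C:intermittency}
Let $u$ be as in Theorem \ref{T:main}. Suppose that $D$ is a Radon measure, and that its singular part is non-zero and concentrated on a Borel set $S$ of Hausdorff dimension $\gamma$. Then
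\[
\frac{2\sigma}{1-\sigma}\leq1-\frac{p-3}p(d+1-\gamma).
\]
\end{corollary}

\begin{proof}
Otherwise \eqref{gamma} holds with some $\gamma'>\gamma$ in place of $\gamma$. Since $\mathcal H^{\gamma'}(S)=0$, part (i) gives $\abs D(S)=0$, and the singular part vanishes.
\end{proof}

By \eqref{subgrid} and \eqref{sizes}, the Constantin--E--Titi flux $\Pi^\ell:=-R^\ell:\nabla u_\ell$ converges to $D$ in the sense of distributions. It is pointed out in \cite[Section 5.3]{DDII} that a uniform bound in the optimal Besov space seems hard to obtain for the usual approximations of $D$, this one included. For $\Pi^\ell$, such a bound follows from the proof above.

\begin{corollary}[Uniform bound on the flux]\label{C:flux}
Let $u$ be as in Theorem \ref{T:main}, with $\sigma\leq\frac13$. Then the family $\{\Pi^\ell\}_{0<\ell\leq1}$ is bounded in $B^{\frac{2\sigma}{1-\sigma}-1}_{\frac p3,\infty}$ locally in space-time.
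\end{corollary}

\begin{proof}
By Step 1 above, it suffices to prove \eqref{key} with $\Pi^\ell$ in place of $D$, uniformly in $\ell$. Note that $-1<\alpha\leq0$. If $r\leq\ell^{1-\sigma}$, then $\norm{\Pi^\ell}_{L^m}\lesssim\ell^{3\sigma-1}\leq r^\alpha$, which is enough. If $r>\ell^{1-\sigma}$, then $\ell^{2\sigma}\leq r^{\alpha+1}$, so \eqref{subgrid} and \eqref{sizes} give
\[
\abs{\langle\Pi^\ell,\varphi\rangle}\lesssim\abs{\langle D,\varphi_\ell\rangle}+r^{\alpha+1}\norm{\nabla_{x,t}\varphi}_{L^{m'}}.
\]
It remains to apply \eqref{key} to $\varphi_\ell$, whose derivatives have $L^{m'}$ norms no larger than those of $\varphi$.
\end{proof}

\section{Discussion}\label{s:discussion}

\subsection{Comparison with the original proof}
The argument above uses no result from \cite{DDII}, and it dispenses with four ingredients of the proof given there.

The first and main one is the modified energy identity \cite[Proposition 1.3]{DDII}. It is derived by testing the equation for $u$ with $u_\ell\varphi$ and following the cancellations among the terms that mix $(u,q)$ with $(u_\ell,q_\ell)$. Such terms never arise here, because \eqref{subgrid} is the difference of two equations in which every field is mollified.

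The second is the double regularity of the pressure, $q\in L^{p/2}_tB^{2\sigma}_{p/2,\infty}$, which \cite{DDII} quotes from the literature to bound its spatial current by $\ell^{3\sigma}$. In either proof a bound of order $\ell^{2\sigma}$ is enough, and for that Lemma \ref{L:P} suffices.

The third is a further mollification, in space-time, with its rates \cite[Proposition 1.4]{DDII} and a convolution inequality in negative Sobolev spaces. For the Besov bound, \cite[Remark 3.4]{DDII} already shows how to bypass this step, starting from the modified energy identity.

The fourth is the function space theory behind (i). In \cite{DDII} that assertion is deduced from the Besov bound by means of Besov duality, an embedding of fractional Sobolev spaces, an inequality for the fractional norm of a maximum of functions, and interpolation. The cases $p=3$ and $\sigma>\frac13$ are treated apart. Grouping the balls by size replaces all of this with the geometric series of Step 3, which needs no case distinction.

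\subsection{What the shorter argument gives up}
Estimate \eqref{key} involves three derivatives of the test function, while the identity of \cite{DDII} requires only one. This costs nothing in Theorem \ref{T:main}, since each test function we use is smooth at a known scale. That identity is, however, an exact representation of $D$ itself, and its viscous version has several applications in \cite[Section 4]{DDII} which we have not considered.

\begin{thebibliography}{99}

\bibitem{CZ54} A. P. Calder\'on and A. Zygmund, \emph{Singular integrals and periodic functions}, Studia Math. \textbf{14} (1954), 249--271.

\bibitem{CET94} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{DDI24} L. De Rosa, T. D. Drivas and M. Inversi, \emph{On the support of anomalous dissipation measures}, J. Math. Fluid Mech. \textbf{26} (2024); arXiv:2301.09603.

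\bibitem{DDII} L. De Rosa, T. D. Drivas, M. Inversi and P. Isett, \emph{Intermittency and dissipation regularity in turbulence}, arXiv:2502.10032 (2025).

\bibitem{DI24} L. De Rosa and P. Isett, \emph{Intermittency and lower dimensional dissipation in incompressible fluids}, Arch. Ration. Mech. Anal. \textbf{248} (2024); arXiv:2212.08176.

\bibitem{Dr26} T. D. Drivas, \emph{Mathematical theorems on turbulence}, arXiv:2601.09619 (2026).

\bibitem{DR00} J. Duchon and R. Robert, \emph{Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations}, Nonlinearity \textbf{13} (2000), 249--255.

\bibitem{EA09} G. L. Eyink and H. Aluie, \emph{Localness of energy cascade in hydrodynamic turbulence. I. Smooth coarse graining}, Phys. Fluids \textbf{21} (2009), 115107; arXiv:0909.2386.

\bibitem{Ge92} M. Germano, \emph{Turbulence: the filtering approach}, J. Fluid Mech. \textbf{238} (1992), 325--336.

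\bibitem{HP70} R. Harvey and J. Polking, \emph{Removable singularities of solutions of linear partial differential equations}, Acta Math. \textbf{125} (1970), 39--56.

\bibitem{Is23} P. Isett, \emph{Regularity in time along the coarse scale flow for the incompressible Euler equations}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:1307.0565.

\end{thebibliography}

\end{document}
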